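\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{theoprime}{Theorem 1$'$}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Pintz's theorem on the ratio of consecutive gaps
between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p_1<p_2<\cdots$ be the primes, let $\log_\nu$ be the logarithm iterated
$\nu$ times, and put
\begin{equation}
d_n=p_{n+1}-p_n,\qquad
\LL(n)=\frac{\log n\,\log_2n\,\log_4n}{(\log_3n)^2}.
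\end{equation}
In 2014 Pintz \cite{Pin2} showed that a long run of bounded gaps $d_n$ can
have a gap $\gg\LL(n)$ at each of its ends. We give a short proof. Besides the
Prime Number Theorem and the estimates of Chebyshev and Mertens it quotes a
single result, a theorem of Gallagher from 1970. Both sieve arguments, the one
for large gaps and the one for small gaps, are carried out in full. We first
recall where they come from.

\subsection*{A) Large gaps and chains of large gaps}

Refining work of Erd\H os \cite{Erd1}, Rankin \cite{Ran} proved in 1938 that
$d_n\gg\LL(n)$ infinitely often. This order of magnitude was first exceeded in
\cite{FGKT} and \cite{May2}. A factor $\log_3n$ over Rankin's bound was gained
in \cite{FGKMT}, and a factor $\log_2n$ in the recent preprint \cite{OAI}; see
\cite{Fre} for a survey.

Maier \cite{Mai} found arbitrarily many successive gaps $\gg\LL(n)$. He needed
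primes in a progression whose modulus is a small power of their size, and took
them from Gallagher's theorem \cite{Gal}. Ford, Maynard and Tao \cite{FMT} gave
a sharper, effective version, in which the exceptional character is avoided by
removing one prime from the modulus.

\subsection*{B) Small gaps and chains of bounded gaps}

Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} proved that
$\liminf d_n/\log n=0$, and Zhang \cite{Zha} that $\liminf d_n<\infty$. Maynard
\cite{May1} and Tao (see \cite{Pol}) obtained arbitrarily long runs of bounded
gaps. Banks, Freiberg and Maynard \cite[\S4]{BFM} showed that such runs occur
in prescribed progressions to large smooth moduli. For this they proved a
variant of the Bombieri--Vinogradov theorem, using zero-density estimates and a
zero-free region derived from Chang's work \cite{Cha}.

\section{Comparison of consecutive gaps. Questions of Erd\H os, Tur\'an and
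P\'olya}

Erd\H os and Tur\'an \cite{ET} proved that each of $d_{n+1}>d_n$ and
$d_{n+1}<d_n$ has infinitely many solutions. Erd\H os \cite{Erd2} conjectured
that
\begin{equation}
\liminf_{n\to\infty}\frac{d_{n+1}}{d_n}=0,\qquad
\limsup_{n\to\infty}\frac{d_{n+1}}{d_n}=\infty,
\end{equation}
and Pintz \cite{Pin1} confirmed this. In \cite{Pin2}, following a suggestion of
Ruzsa, he joined the Erd\H os--Rankin construction to the sieve of \cite{BFM}
and reached the theorems stated below. Baker and Freiberg \cite{BF} later
joined the same sieve to the stronger construction of \cite{FGKMT}.

A related question of Erd\H os, Tur\'an and P\'olya asks which linear forms in
consecutive gaps take both signs infinitely often. Theorem~\ref{th:3} is the
partial answer of \cite{Pin2}; the full answer came in \cite{Pin3}.

\section{Results}

The following theorems are due to Pintz, and we keep the numbering of
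\cite{Pin2}. All the constants $c(\cdot)$, $N(\cdot)$, $C$ are positive and
effectively computable.

\begin{theorem}\label{th:1}
For every $k\ge1$ and every $N>N(k)$, some $n\in[N,2N]$ satisfies
\begin{equation}
\frac{d_{n+1}}{\max(d_n,\dots,d_{n-k+1})}>c(k)\LL(N).
\end{equation}
\end{theorem}

\begin{theoprime}
The same holds with the numerator $d_{n-k}$ in place of $d_{n+1}$.
\end{theoprime}

\begin{theorem}\label{th:2}
For every $k_0\ge1$ and every $N>N(k_0)$ there are integers
$k\in[k_0,e^{Ck_0}]$ and $n\in[N,2N]$ with
\begin{equation}\label{eq:main}
\frac{\min(d_{n-k},d_{n+1})}{\max(d_n,\dots,d_{n-k+1})}>c(k_0)\LL(N).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:3}
If $\alpha_1,\dots,\alpha_J$ are real and $\alpha_1\alpha_J<0$, then
$\sum_{i=1}^J\alpha_id_{n+i}$ takes each sign for infinitely many $n$.
\end{theorem}

\begin{rema}
The wording of Theorem~\ref{th:2} in \cite{Pin2} introduces $k$ before $N$. The
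proof there bounds the number of primes in the block from both sides but does
not determine it, so its $k$ may vary with $N$. We have stated the theorem in
the form which that proof establishes. Neither proof shows that one $k$ serves
for all large $N$, although one $k$ clearly serves for infinitely many. In
Theorems~\ref{th:1} and~1$'$ the value of $k$ is prescribed.
\end{rema}

The proof is simplified in three places.

(i) \emph{No theorem of Bombieri--Vinogradov type is used.} When a nonnegative
weight is expanded in Dirichlet characters, no coefficient is larger in modulus
than the principal one. Gallagher's theorem therefore applies to the weight as a
whole (Lemma~\ref{lem:mean}). The error need only be a small fixed fraction of
the main term, so we need no bounds for sieve coefficients and no special
zero-free region. Gallagher's theorem is used in a similar spirit on the major
arcs in \cite{MV}.

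(ii) \emph{No sieve sum is evaluated asymptotically.} We build the weight from
local functions of mean zero whose correlations are all nonnegative, so that
unwanted terms can be discarded (Lemma~\ref{lem:weight}). Expansions in
functions of mean zero underlie Selberg's diagonalization and appear explicitly
in \cite{OAI} and \cite{Rad}, where the local cross-correlations are negative.
The product shape of the coefficients, and its truncation by a moment argument,
are the ideas of Maynard and Tao.

(iii) \emph{The covering needs only a first moment} (Lemma~\ref{lem:cover}). It
follows Erd\H os and Rankin, with the first and last steps adapted as in
\cite{Pin2}. In the middle step we choose random classes, as in \cite{BF},
which removes the greedy recursion and the Brun--Titchmarsh inequality. We also
let the omitted prime be arbitrary, so no lower bound for an exceptional
modulus is required.

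\section{Proofs}

We prove Theorem~\ref{th:2} and deduce the others at the end. Let $m\ge3$ and
let $\HH=\{h_1<\dots<h_m\}$ consist of the first $m$ primes above $m$. Modulo
any prime $p$ some class avoids $\HH$: the class $0$ does so if $p\le m$, and
otherwise there are more than $m$ classes. For a large number $R$ and a prime
$q$ put
\begin{equation}
W=\prod_{p\le R,\ p\ne q}p,\qquad f(R)=\frac{\log R\,\log_3R}{(\log_2R)^2}.
\end{equation}
``Large'' always means larger than a computable bound depending only on $m$.
Implied constants are effective, and they are absolute unless a subscript says
otherwise. All estimates are uniform in $q$.

\subsection*{A) Sieving out everything except $\HH$}

\begin{lemma}\label{lem:cover}
There is a computable $c=c(m)>0$ such that, for large $R$, any prime $q$ and
$U=cRf(R)$, some integer $z$ satisfies
\begin{equation}\label{eq:cover}
\{\nu\in\mathbb Z:\ |\nu|\le U,\ (z+\nu,W)=1\}=\HH.
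\end{equation}
\end{lemma}

\begin{proof}
It suffices to find classes $a_p\bmod p$, for $p\mid W$, which avoid $\HH$ and
cover all other integers in $[-U,U]$; we then take $z\equiv-a_p\pmod p$. Put
\[
v=\log R,\qquad \eta=\frac{4\log_2R}{\log R},\qquad w=(\log_2R)^{1/\eta}.
\]
Then $\log w/\log v=f(R)/4$, and for large $R$ we have $h_m<v<w<R/2$ and
$R\le U\le vR/2$.

\emph{Step 1.} Take $a_p=0$ for $p\le v$ and for $w<p\le R/2$, leaving out the
divisors of $P=qh_1\cdots h_m$. Let $S$ be the set of integers in $[-U,U]$
still uncovered; note that $0\notin S$. If $\nu\in S$ and $|\nu|=bp$ with a
prime $p>R/2$, then $b<2U/R\le v$, so all prime factors of $b$ divide $P$. The
number of such $\nu$ is at most
\[
2\sum_b\pi(U/b)\ll\frac U{\log R}\prod_{p\mid P}\Bigl(1-\frac1p\Bigr)^{-1}
\ll_m\frac U{\log R}.
\]
The other $\nu\in S$ are composed of $q$ and of primes $p\le w$. Counting each
with the weight $(U/|\nu|)^{1-\eta}\ge1$ (Rankin's trick), we bound their number
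by
\begin{equation}\label{eq:rankin}
2U^{1-\eta}\prod_{p\le w\text{ or }p=q}(1-p^{\eta-1})^{-1}
\ll\frac U{(\log R)^4}\exp\Bigl(\sum_{p\le w}\frac{p^\eta}p\Bigr).
\end{equation}
By convexity $p^\eta\le1+w^\eta\log p/\log w$ for $p\le w$. As
$w^\eta=\log_2R$, Mertens' estimates show that the sum in \eqref{eq:rankin} is
at most $3\log_2R$. Hence $\#S\ll_mU/\log R$.

\emph{Step 2.} For $v<p\le w$, $p\ne q$, choose the $a_p$ independently and
uniformly among the classes avoiding $\HH$. Call a prime \emph{usable} for
$\nu\in S\setminus\HH$ if it does not divide $q\prod_i(\nu-h_i)$. The number of
primes above $v$ which are not usable for $\nu$ is at most
$1+m\log(2U)/\log v\le v$. If $p$ is usable, the class $\nu\bmod p$ avoids
$\HH$, so it is chosen with probability at least $1/p$. Thus $\nu$ stays
uncovered with probability at most
\[
\Bigl(1-\frac1v\Bigr)^{-v}\prod_{v<p\le w}\Bigl(1-\frac1p\Bigr)
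\ll\frac{\log v}{\log w}=\frac4{f(R)}.
\]
Some choice therefore leaves $O_m(cR/\log R)$ elements of $S\setminus\HH$. We
fix $c$ so that their number is at most $R/(3\log R)$.

\emph{Step 3.} There are more than $R/(3\log R)+v$ primes in $(R/2,R]$. So we
can give each remaining $\nu$ in turn its own usable prime $p$ in this range,
and take $a_p=\nu$. For every $p\mid W$ not yet used, take any class avoiding
$\HH$.
\end{proof}

\subsection*{B) Sums of a nonnegative weight}

We quote \cite[Theorem~7]{Gal} (see also \cite[Lemma~4.3]{MV}) for the interval
$(x,3x/2]$, dropping the terms of the principal and the exceptional character.

\begin{theo}[Gallagher]
There are effective absolute constants $c_1,c_2>0$ such that, for large $x$ and
$\exp(\sqrt{\log x})\le Q\le x^{c_1}$,
\begin{equation}\label{eq:gal}
\sum_\chi\,\Bigl|\sum_{x<p\le3x/2}\chi(p)\log p\Bigr|
\ll x\exp\Bigl(-c_2\frac{\log x}{\log Q}\Bigr).
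\end{equation}
Here $\chi$ runs over all primitive characters with conductor in $(1,Q]$, apart
from at most one exceptional character $\chi_1$.
\end{theo}

\begin{defi}
Given the prime $q$, a function $G:\mathbb Z\to\mathbb R$ has \emph{level} $Q$
if it is a finite sum of functions each of which has a period that is at most
$Q$ and not divisible by $q$. If $M$ is a period of $G$, then $E(G)$ denotes
the mean of $G$ over all classes modulo $M$, and $E^*(G)$ its mean over the
reduced classes. Neither depends on the choice of $M$.
\end{defi}

\begin{lemma}\label{lem:mean}
There is an absolute $\theta>0$ with the following property. For each large $x$
one can choose the prime $q$ so that every $G\ge0$ of level $x^\theta$
satisfies
\begin{equation}\label{eq:mean}
\sum_{1\le n\le2x}G(n)\le3xE(G),\qquad
\sum_{x<p\le3x/2}G(p)\log p\ge\frac x4E^*(G).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\le\min(c_1,1/3)$ so small that for $Q=x^\theta$ the left side of
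\eqref{eq:gal} is at most $x/8$. Let $q$ be any prime factor of the conductor
of $\chi_1$, or $q=2$ if there is no $\chi_1$.

We have $G(n)=\sum_\alpha b_\alpha e^{2\pi i\alpha n}$, where $\alpha$ runs over
the at most $Q^2$ rationals in $[0,1)$ with denominator at most $Q$. By
orthogonality and $G\ge0$ we have $|b_\alpha|\le b_0=E(G)$. For $\alpha\ne0$
the sum of $e^{2\pi i\alpha n}$ over an interval has modulus at most $Q$. So
the first sum in \eqref{eq:mean} is at most $(2x+Q^3)E(G)\le3xE(G)$.

Let $M$ be the least common multiple of the periods of the summands of $G$. On
the reduced classes modulo $M$, which contain all primes $p>x$, write
$G=\sum_{\chi\bmod M}b_\chi\chi$. Again $|b_\chi|\le b_{\chi_0}=E^*(G)$, where
$\chi_0$ is the principal character. A summand of period $d$ involves only
characters whose conductor divides $d$. Hence the $\chi\ne\chi_0$ with
$b_\chi\ne0$ have conductors at most $Q$ and prime to $q$, and so they are
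induced by distinct characters occurring in \eqref{eq:gal}. The second sum in
\eqref{eq:mean} is therefore at least
\[
E^*(G)\Bigl(\sum_{x<p\le3x/2}\log p-\frac x8\Bigr)\ge\frac x4E^*(G).\qedhere
\]
\end{proof}

\subsection*{C) Construction of the weight}

For $1\le t\le m$ let $E_t(G)$ be the value of $E^*$ at the function
$n\mapsto G(n-h_t)$. It is the mean of $G(n)$ over those classes for which
$n+h_t$ is prime to the period.

\begin{lemma}\label{lem:weight}
For large $R$ and any prime $q$ there is a real function $F\not\equiv0$ of
level $e^R$, with a period prime to $W$, such that
\begin{equation}\label{eq:weight}
E_t(F^2)\gg\frac{\log m}m\cdot\frac R{\log R}\,E(F^2)\qquad(1\le t\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\RR$ be the set of squarefree positive integers prime to $qW$; their prime
factors exceed $R$. Let $\TT$ be the set of tuples $\br=(r_1,\dots,r_m)$ of
positive integers whose product $|\br|$ lies in $\RR$ and is at most $e^R$.

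\emph{Step 1: local functions.} For $p>R$ and $1\le i\le m$ define
\begin{equation}
\psi_{p,i}(n)=
\begin{cases}
-1&\text{if }p\mid n+h_i,\\
0&\text{if }p\mid n+h_j\text{ for some }j\ne i,\\
1/(p-m)&\text{on the other $p-m$ classes modulo }p.
\end{cases}
\end{equation}
With Kronecker's $\delta_{ij}$ we have
\begin{equation}\label{eq:local}
\sum_{n\bmod p}\psi_{p,i}(n)=0,\qquad
\sum_{n\bmod p}\psi_{p,i}(n)\psi_{p,j}(n)=\delta_{ij}+\frac1{p-m}.
\end{equation}
Deleting the class $-h_t$ changes just two of these sums: that of $\psi_{p,t}$
becomes $1$, and that of $\psi_{p,t}^2$ becomes $1/(p-m)$.

For $\br\in\TT$ put $\psi_\br=\prod_i\prod_{p\mid r_i}\psi_{p,i}$, a function
of period $|\br|$. By the Chinese Remainder Theorem the means
$E(\psi_\br\psi_\bs)$ and $E_t(\psi_\br\psi_\bs)$ are products of the above
sums, each divided by $p$ or by $p-1$ respectively. In particular they are all
\emph{nonnegative}.

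By \eqref{eq:local}, $E(\psi_\br\psi_\bs)=0$ unless $|\bs|=|\br|$. Summing over
the $m$ possible positions in $\bs$ of each prime factor of $|\br|$, we get
\begin{equation}\label{eq:row}
\sum_{\bs\in\TT}E(\psi_\br\psi_\bs)
=\frac1{|\br|}\prod_{p\,\mid\,r_1\cdots r_m}\Bigl(1+\frac m{p-m}\Bigr)
\le\frac2{|\br|},
\end{equation}
because there are at most $R/\log R$ such primes and each exceeds $R$. Further,
\begin{equation}\label{eq:corr}
E_t(\psi_\br\psi_\bs)\ge\frac1{r_ts_t}\prod_{j\ne t}\frac1{r_j}
\qquad\text{if }r_j=s_j\text{ for all }j\ne t.
\end{equation}
Indeed, a prime dividing both $r_t$ and $s_t$ contributes the factor
$1/((p-1)(p-m))\ge1/p^2$, and any other prime factor of $|\br||\bs|$
contributes at least $1/(p-1)\ge1/p$.

\emph{Step 2: coefficients.} For $y\ge R$ we have
\begin{equation}\label{eq:L}
L(y):=\sum_{r\in\RR,\ r\le y}\frac1r\asymp\frac{\log y}{\log R}.
\end{equation}
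The upper bound follows from $L(y)\le\prod_{R<p\le y}(1+1/p)$. For the lower
bound, write each $n\le y$ as the product of a square, a divisor of $qW$ and an
element of $\RR$. Summing $1/n$ gives
$\log y\le\zeta(2)L(y)\prod_{p\mid qW}(1+1/p)\ll L(y)\log R$.

Let $K=m\log m$ and $D=e^{\beta R}$, where the absolute constant $\beta>0$ is
chosen in a moment. Put
\[
g(r)=\min\Bigl(K,\frac{\log D}{\log r}\Bigr)\qquad(r\in\RR,\ r\le D),
\]
with $g(1)=K$, and put $g(r)=0$ for all other $r$. For $0<u\le K$, the
inequality $g(r)\ge u$ means that $r\in\RR$ and $r\le D^{\min(1,1/u)}$. Since
$D^{1/K}\ge R$ for large $R$, \eqref{eq:L} yields
\begin{align}
A&:=\sum_r\frac{g(r)}r=\int_0^KL\bigl(D^{\min(1,1/u)}\bigr)\,du
\asymp\frac{\log D}{\log R}\log m,\label{eq:A}\\
B&:=\sum_r\frac{g(r)^2}r=\int_0^K2uL\bigl(D^{\min(1,1/u)}\bigr)\,du
\asymp\frac{\log D}{\log R}\,m\log m.
\end{align}
Hence $1/C_1\le mA/B\le C_1$ with an absolute $C_1$ that does not depend on
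$\beta$. We take $\beta=1/(2C_1+1)$ and define
\begin{equation}
F=\sum_{\br\in\TT}g_\br\psi_\br,\qquad g_\br=g(r_1)\cdots g(r_m).
\end{equation}
This function has level $e^R$ and a period prime to $W$.

\emph{Step 3: the two means.} Since $E(\psi_\br\psi_\bs)\ge0$ and
$2g_\br g_\bs\le g_\br^2+g_\bs^2$, \eqref{eq:row} gives
\begin{equation}\label{eq:upper}
E(F^2)\le2\sum_{\br\in\TT}\frac{g_\br^2}{|\br|}\le2B^m.
\end{equation}
In $E_t(F^2)$ all terms are nonnegative, and we keep only the pairs $\br,\bs$
covered by \eqref{eq:corr}. This gives
\begin{equation}\label{eq:lower}
E_t(F^2)\ge A^2B^{m-1}\,\mathbb P(\br\in\TT,\ \bs\in\TT).
\end{equation}
Here $r_t$, $s_t$ and $r_j=s_j$ $(j\ne t)$ are $m+1$ independent random
integers, the first two with the law $g(r)/(Ar)$ and the others with the law
$g(r)^2/(Br)$.

As $g(r)^2\log r\le g(r)\log D$, the expectation of $\sum_{j\ne t}\log r_j$ is
at most $(mA/B)\log D\le C_1\log D$. By Markov's inequality, with probability
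at least $1/2$ we have $\prod_{j\ne t}r_j\le D^{2C_1}$, and then
$|\br|,|\bs|\le D^{2C_1+1}=e^R$. As $g(pr)\le g(r)$, each variable is divisible
by a given prime $p$ with probability at most $1/p$. So the probability that
some two of the $m+1$ variables have a common factor is at most
$m^2\sum_{p>R}p^{-2}<1/6$. The probability in \eqref{eq:lower} is thus at least
$1/3$. It follows that $F\not\equiv0$ and, by \eqref{eq:upper},
\[
\frac{E_t(F^2)}{E(F^2)}\ge\frac{A^2}{6B}\ge\frac A{6C_1m}.
\]
Together with \eqref{eq:A} this is \eqref{eq:weight}.
\end{proof}

\subsection*{D) Deduction of the theorems}

Let $N$ be large and put $x=\frac54N\log N$, $R=\frac\theta4\log x$. Take $q$
from Lemma~\ref{lem:mean}, then $U,z$ from Lemma~\ref{lem:cover} and $F$ from
Lemma~\ref{lem:weight}. Define $G(\ell)=F(\ell)^2$ for $\ell\equiv z\pmod W$,
and $G(\ell)=0$ otherwise. Since $We^{2R}\le e^{4R}=x^\theta$, the function $G$
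and its translates have level $x^\theta$. By the Chinese Remainder Theorem and
$(z+h_t,W)=1$,
\[
E(G)=\frac{E(F^2)}W>0,\qquad E_t(G)=\frac{E_t(F^2)}{\varphi(W)}.
\]
Omitting $q$ from $W$ costs at most a factor $2$ in Mertens' product, so
$W/\varphi(W)\gg\log R$. Hence \eqref{eq:weight} gives
$\sum_tE_t(G)\gg RE(G)\log m$.

Let $\kappa(\ell)$ be the number of primes in $(\ell+\HH)\cap(x,3x/2]$. By the
second inequality in \eqref{eq:mean},
\begin{align}
\sum_{1\le\ell\le2x}\kappa(\ell)G(\ell)
&=\sum_{t=1}^m\ \sum_{x<p\le3x/2}G(p-h_t)\\
&\ge\frac x{4\log2x}\sum_{t=1}^mE_t(G)\gg xE(G)\log m.\nonumber
\end{align}
Comparing this with the first inequality in \eqref{eq:mean}, we find an
$\ell\equiv z\pmod W$ with $\kappa(\ell)\gg\log m$. The implied constant is
absolute. We may therefore fix $m=\lceil e^{Ck_0}\rceil$, with an absolute $C$,
so that $\kappa(\ell)\ge k_0+1$.

By \eqref{eq:cover}, every integer of $[\ell-U,\ell+U]$ outside $\ell+\HH$ has
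a prime factor at most $R$, and it is composite because $\ell-U>R$. So the
primes in $\ell+\HH$ are consecutive, say $p_{n-k+1},\dots,p_{n+1}$ with
$k_0\le k\le m-1$, and
\begin{equation}
\max(d_n,\dots,d_{n-k+1})\le h_m,\qquad\min(d_{n-k},d_{n+1})\ge U-h_m.
\end{equation}
These primes lie between $x-h_m$ and $3x/2+h_m$. By the Prime Number Theorem
their indices lie between $(\frac54+o(1))N$ and $(\frac{15}8+o(1))N$, so
$[n-k,n]\subset[N,2N]$. Finally $R\asymp\log N$ gives $U\gg_m\LL(N)$. This
proves \eqref{eq:main}, and with it Theorem~\ref{th:2}. Every estimate used is
effective, hence so are $c(k_0)$ and $N(k_0)$.

For Theorems~\ref{th:1} and~1$'$ let $k_0$ be the prescribed number of gaps.
The index $n$ just found satisfies Theorem~\ref{th:1}, and the index $n-k+k_0$
satisfies Theorem~1$'$. Applied to $J-1$ gaps, these two theorems show that the
last term of $\sum_{i=1}^J\alpha_id_{n+i}$ infinitely often exceeds all the
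others together in absolute value, and that the same is true of the first term.
This proves Theorem~\ref{th:3}.\qed

\end{document}
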